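\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Tc}{T_{\mathrm{cal}}}
\begin{document}
\title{The collapse time of variance networks in the kernel regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variance network predicts the mean and the standard deviation of a label. Nakazato argued that it outputs a local average whose scale shrinks until training becomes unstable. Here we prove this picture for kernel gradient flow and determine its scaling laws. For every positive definite kernel, a predicted standard deviation reaches zero in finite time, with Student's $t$ likelihood as well as the Gaussian one. For $N$ random labels in $d$ dimensions, a Sobolev kernel of order $s$, and an initial output near the label mean and standard deviation, the Gaussian collapse time is $N^{2s/d}$ up to a power of $\log N$. For binary labels, uniform accuracy is lost at a time of exact order $(N/\log N)^{2s/d}$. Before that time, the outputs are local averages with explicit weights of width $t^{-1/2s}$. For binary labels and the exponential kernel in one dimension, the weight decay needed to prevent collapse is of exact order $(\log N/N)^2$.
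\end{abstract}

\keywords{variance networks, neural tangent kernel, uncertainty estimation}
\maketitle

\section{Introduction}\label{sec:intro}

Neural networks are often asked to report how uncertain their predictions are. The simplest design has two outputs, a mean $\mu(x)$ and a standard deviation $\sigma(x)$, and is trained by maximum likelihood~\cite{Nix}. A single observation carries no estimate of its own variance. Such a network is therefore useful only as long as it pools nearby observations.

The neural tangent kernel~\cite{NTK} describes how a training step at one input moves the output at another. Nakazato~\cite{Nakazato} used it to propose the \textit{kernel-balanced equation}. It says that the prediction is a weighted average of the labels, with exponential weights whose range decreases during training. His experiments show an instability that appears after long training and is postponed by a high data density. The derivation is phenomenological. It gives neither the range as a function of time nor the boundary of the unstable region.

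Variance collapse has been reported and discussed many times~\cite{Detlefsen,Seitzer,Jordahn}. The closest theory is that of Wong-Toi \textit{et al.}~\cite{WT1,WT2}. They observe a phase transition in the regularization strength. In a static field theory for the mean and the precision, they prove that there is no stationary state without regularization and that a one-sided penalty leaves the objective unbounded. On the averaging side, equivalent kernels go back to Silverman~\cite{Silverman}, and early stopping is well understood for convex losses~\cite{Raskutti,Wei}. For the squared loss and a broad class of kernels, Cheng, Chen and Lin~\cite{Cheng} prove a uniform linear representation of kernel gradient flow. In our notation it holds at times $t=N^c$ with $c<2s/d$, with an arbitrarily small polynomial loss in the error. As far as we know, no earlier work determines how the collapse time or the critical regularization depends on the sample size. The likelihood is nonconvex and unbounded, so the convex theory does not apply.

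Our question is how long a variance network can be trained on $N$ points. For Sobolev kernels of order $s$ in $d$ dimensions, we show that the collapse time $T$ obeys
\[
c\,(N/\log N)^{2s/d}\le T\le C\,N^{2s/d}.
\]
Up to the lower of these two times, we prove a kernel-balanced equation with an error bound, and we show that this time range is optimal for binary labels. We also locate the transition in the weight decay.

Section~\ref{sec:model} defines the model. Section~\ref{sec:results} begins with one data point, where an exact identity explains the collapse, and then treats the data density, the kernel-balanced equation and weight decay. Section~\ref{sec:discussion} gives the interpretation and the limits of the results.

\section{model}\label{sec:model}

A network with parameters $w$ outputs $u(x)=(\mu(x),\sigma(x))$. For a dataset $\{(x_i,y_i)\}_{i=1}^N$, write $\mu_i=\mu(x_i)$ and $\sigma_i=\sigma(x_i)$. The loss is
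\begin{equation}
L=\frac1N\sum_i\ell_i,\qquad \ell_i=\log\sigma_i+\rho(z_i),\qquad z_i=\frac{y_i-\mu_i}{\sigma_i}.
\end{equation}
We assume that $\rho$ is smooth and that
\begin{equation}\label{eq:rho}
\rho(z)\ge\tfrac12\log(1+z^2).
\end{equation}
The Gaussian loss $\rho=z^2/2$ satisfies this. So does Student's loss $\rho=\frac{\nu+1}{2}\log(1+z^2/\nu)$ for every $\nu>0$, by Bernoulli's inequality. The gradient of $\ell_i$ with respect to the two outputs is
\begin{equation}\label{eq:g}
\bm g_i=\sigma_i^{-1}\bigl(-\rho'(z_i),\;1-z_i\rho'(z_i)\bigr).
\end{equation}

Training is gradient flow with a weight decay $\lambda\ge0$ toward the initial parameters,
\begin{equation}\label{eq:flow}
\dot w=-\nabla E,\qquad E=L+\tfrac\lambda2|w-w_0|^2 .
\end{equation}
The \textit{collapse time} $T$ is the maximal time of existence with all $\sigma_i>0$. If $\Theta_t$ is the $2N\times2N$ tangent kernel and $\bm g$ stacks the $\bm g_i$, then $|\nabla L|^2=N^{-2}\bm g^{\top}\Theta_t\bm g$.

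In the kernel regime the outputs are affine in $w$ and $\Theta$ is constant. With the same kernel $K$ for both outputs, the flow is
\begin{equation}\label{eq:kd}
\partial_tu_t(x)=-\frac1N\sum_iK(x-x_i)\,\bm g_i-\lambda\bigl(u_t(x)-u_0(x)\bigr).
\end{equation}
For $\lambda=0$ this is the response kernel dynamics of Ref.~\cite{Nakazato}, up to constant factors. That paper sums the loss, so its time corresponds to our $t/N$.

From Sec.~\ref{sec:density} on, we study Eq.~\eqref{eq:kd} with the Gaussian loss and the following assumptions.

\textit{Kernel.} Inputs lie on the torus $\mathbb R^d/\mathbb Z^d$, and $K(x)=\sum_{k\in\mathbb Z^d}\kappa(k)e^{2\pi ik\cdot x}$. The function $\kappa$ is smooth and even on $\mathbb R^d$. For some $s>d/2$ and all multi-indices $\alpha$,
\begin{equation}\label{eq:symbol}
\kappa(\xi)\ge c\langle\xi\rangle^{-2s},\qquad
|\partial^\alpha\kappa(\xi)|\le C_\alpha\langle\xi\rangle^{-2s-|\alpha|},
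\end{equation}
where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. This covers the periodized Mat\'ern kernels. The exponential kernel $e^{-\beta|x|}$ has $s=(d+1)/2$. The reproducing kernel Hilbert space $H$ has the norm $\|f\|_H^2=\sum_k|\hat f(k)|^2/\kappa(k)$, which is equivalent to the Sobolev norm of order $s$. The distance $|w-w_0|$ equals $\|u-u_0\|_H$. We also write $K$ for convolution with $K$.

\textit{Data.} The inputs are independent and uniform. The labels are i.i.d., independent of the inputs, and sub-Gaussian with mean $0$ and variance $1$. The correct output is thus $u^*=(0,1)$. \textit{Binary labels} are fair signs $y_i=\pm1$, the random bits of Ref.~\cite{Nakazato} after rescaling.

\textit{Initial output.} Fix $0<\gamma<\min(1,2s-d)$. We assume that the H\"older norm $a=\|u_0-u^*\|_{C^\gamma}$ is at most a small constant $a_0$. For bits in $\{0,1\}$, $u^*$ corresponds to $\mu=\sigma=1/2$, near which the one-point runs of Ref.~\cite{Nakazato} start. Adding the same function to the labels and to $\mu$ leaves the dynamics unchanged. A nonzero regression function is therefore allowed if $\mu_0$ is close to it.

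The positive constants $c$ and $C$ depend only on $d$, $\kappa$, $\gamma$ and the label distribution. We write
\[
h_N=(\log N/N)^{1/d}.
\]

\section{results}\label{sec:results}

\subsection{from 1-point to $N$-point training}

Put $\bm p_i=(\mu_i-y_i,\sigma_i)=\sigma_i(-z_i,1)$. Equation~\eqref{eq:g} gives
\begin{equation}\label{eq:euler}
\bm p_i\cdot\bm g_i=1 .
\end{equation}
This is Euler's identity for a scale family. Identities of this type are a familiar tool for homogeneous networks~\cite{DuHuLee}; here the symmetry belongs to the loss.

For one point and $\lambda=0$, Eq.~\eqref{eq:kd} gives $|\bm p(t)|^2=|\bm p(0)|^2-2K(0)t$. The output moves inward at a rate that does not depend on the likelihood. The next theorem extends this to any dataset.

\begin{theorem}\label{thm:collapse}
Consider the flow \eqref{eq:flow} with any $\rho$ satisfying \eqref{eq:rho}.

(a) For any network, suppose that $\Theta_t\succeq\mathrm{diag}(\omega_1I_2,\dots,\omega_NI_2)$ with $\omega_i>0$, and let $\bar\omega$ be the geometric mean of the $\omega_i$. If $\lambda=0$, the $\omega_i$ may depend on time, and
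\[
\int_0^T\bar\omega\,dt\le\tfrac12Ne^{2L(0)}.
\]
If the $\omega_i$ are constant and $\lambda\le\bar\omega e^{-2L(0)}/(4N)$, then $T\le2Ne^{2L(0)}/\bar\omega$.

(b) In the kernel regime with $\Theta$ positive definite, $T<\infty$ implies $\min_i\sigma_i\to0$ as $t\to T$. For $\lambda=0$, the quantity $Q=\frac12\bm p^{\top}\Theta^{-1}\bm p$ obeys
\[
Q(t)=Q(0)-t,
\]
so that $T\le Q(0)$. Gradient descent on $L$ with step $\eta$ obeys, as long as it is defined,
\begin{equation}\label{eq:gd}
\frac1n\sum_{k<n}|\nabla L(w_k)|^2=\frac2\eta+\frac{2(Q_n-Q_0)}{\eta^2n}.
\end{equation}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:rho}, $|\bm p_i|=\sigma_i\sqrt{1+z_i^2}\le e^{\ell_i}$. Hence $|\bm g_i|\ge e^{-\ell_i}$ by \eqref{eq:euler}. The inequality of arithmetic and geometric means gives a gradient inequality of Polyak--\L ojasiewicz type,
\begin{equation}\label{eq:PL}
|\nabla L|^2\ge\frac1{N^2}\sum_i\omega_ie^{-2\ell_i}\ge\frac{\bar\omega}{N}e^{-2L}.
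\end{equation}
For $\lambda=0$ it follows that $\frac{d}{dt}e^{2L}\le-2\bar\omega/N$. Integration proves the first claim.

For $\lambda>0$, put $Z=\lambda|w-w_0|^2$, so that $L=E-Z/2$. Then
\begin{equation}\label{eq:PLwd}
|\nabla E|\ge\sqrt{\bar\omega/N}\,e^{-E+Z/2}-\sqrt{\lambda Z}
\ge e^{Z/2}\bigl(\sqrt{\bar\omega/N}\,e^{-E}-\sqrt\lambda\bigr).
\end{equation}
Suppose that $\lambda\le\bar\omega e^{-2E}/(4N)$ at some time. This persists because $E$ decreases. From then on $|\nabla E|^2\ge\bar\omega e^{-2E}/(4N)$, so $\frac{d}{dt}e^{2E}\le-\bar\omega/(2N)$. Since $E(0)=L(0)$, the second claim follows.

(b) The outputs satisfy $\dot{\bm p}=-\Theta\bm g/N-\lambda(\bm p-\bm p(0))$. By \eqref{eq:euler},
\[
\dot Q=-1-\lambda\,\bm p^{\top}\Theta^{-1}(\bm p-\bm p(0))\le-1+\tfrac\lambda2Q(0),
\]
with equality for $\lambda=0$. Thus $\bm p$ is bounded on finite intervals, and the solution can end only through $\min_i\sigma_i\to0$. For gradient descent, expanding the square gives $Q_{k+1}=Q_k-\eta+\frac12\eta^2|\nabla L(w_k)|^2$. Summing over $k$ gives \eqref{eq:gd}.
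\end{proof}

The first bound in (a) is attained for one point with $\mu=y$ and the Gaussian loss. Since $Q_n\ge0$, Eq.~\eqref{eq:gd} shows that the mean squared gradient is asymptotically at least $2/\eta$. Gradient descent therefore cannot converge at any fixed learning rate.

The theorem applies to distinct strings of $D$ bits with $K=e^{-\beta\times\text{Hamming distance}}$. That kernel is a tensor power of a $2\times2$ matrix, and we may take $\omega_i=(1-e^{-\beta})^D$. Part (a) also shows that an aging factor $t^{-\alpha}$ in the kernel, as assumed in Ref.~\cite{Nakazato}, does not remove the singularity when $\alpha\le1$.

\subsection{data density transition}\label{sec:density}

Besides $T$, we consider the time at which the estimate first becomes inaccurate somewhere,
\[
\Tc=\inf\{t:\|u_t-u^*\|_\infty\ge1/2\}.
\]

\begin{theorem}\label{thm:main}
Let $\lambda=0$. With probability tending to one as $N\to\infty$,
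\begin{equation}\label{eq:main}
c\,(N/\log N)^{2s/d}\le\Tc<T\le C\,N^{2s/d}.
\end{equation}
For binary labels, also $\Tc\le C(N/\log N)^{2s/d}$.
\end{theorem}

The lower bound comes from the kernel-balanced equation in Sec.~\ref{sec:KB}. The upper bounds need two facts about a random dataset.

The smallest eigenvalue of the kernel matrix is set by the closest pair of inputs, and is too small to give the right exponent. The geometric mean in Theorem~\ref{thm:collapse} is insensitive to such pairs. We estimate it with bump functions of nearest-neighbor width, a device used for kernel interpolation in Refs.~\cite{Rakhlin,Buchholz}.

\begin{lemma}\label{lem:diag}
Let $r_i=\min\{N^{-1/d},\min_{j\ne i}|x_i-x_j|\}$. The matrix $K_{ij}=K(x_i-x_j)$ dominates $\mathrm{diag}(\omega_i)$ with $\omega_i=c\,r_i^{2s-d}$. With probability at least $1-2e^{-N}$, we have $\bar\omega\ge cN^{1-2s/d}$.
\end{lemma}

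\begin{proof}
Take a smooth $\psi$ with $\psi(0)=1$ and compact support in $|x|<1/2$. For $q\in\mathbb R^N$, put $f_q=\sum_iq_i\psi((x-x_i)/r_i)$. The supports are disjoint, so $f_q(x_i)=q_i$ and
\[
\|f_q\|_{H^m}^2\le C\sum_iq_i^2r_i^{d-2m}
\]
for $m=0$ and $m=\lceil s\rceil$. Interpolation of the linear map $q\mapsto f_q$~\cite{BL} gives the same bound for $m=s$. For $b\in\mathbb R^N$, the reproducing property gives
\[
\Bigl(\sum_ib_iq_i\Bigr)^2\le\|f_q\|_H^2\sum_{ij}b_iK_{ij}b_j .
\]
The choice $q_i=b_ir_i^{2s-d}$ proves the first claim.

Write $r_i=N^{-1/d}e^{-D_i}$. Then $D_i\le D_i^-+D_i^+$, where $D_i^-$ and $D_i^+$ are defined in the same way using only $j<i$ and $j>i$. Given $x_1,\dots,x_{i-1}$, the probability of $D_i^->z$ is at most $Ce^{-dz}$. Hence $\mathbb E\exp(\frac12\sum_iD_i^-)\le C^N$. By Markov's inequality, $\sum_iD_i^-\le CN$ with probability at least $1-e^{-N}$. The same holds for $D_i^+$, and the bound on $\bar\omega$ follows.
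\end{proof}

The second fact is a version of the logarithmic law for the longest run of heads~\cite{ER}.

\begin{lemma}\label{lem:pure}
For binary labels, with probability tending to one there is a cube of side $r\asymp h_N$ in which every label is $+1$, and whose concentric cube of side $r/2$ contains at least $2^{-d-1}Nr^d$ inputs.
\end{lemma}

\begin{proof}
Divide the torus into cubes with $1/r=\lceil(4N/\log N)^{1/d}\rceil$. Call a cube regular if it contains at most $2Nr^d$ inputs and its central cube contains at least $2^{-d-1}Nr^d$. Since $Nr^d\to\infty$, Chebyshev's inequality shows that a given cube is regular with probability $1-o(1)$. By Markov's inequality, at least half of the cubes are regular with probability $1-o(1)$.

Given the inputs, the regular cubes have only positive labels independently, each with probability at least $2^{-2Nr^d}\ge N^{-1/2}$. The probability that none does is at most $\exp(-r^{-d}N^{-1/2}/2)\to0$.
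\end{proof}

We call such a cube \textit{pure}. Below, $\psi_r$ is a fixed smooth bump rescaled to a pure cube. It has values in $[0,1]$, is supported in the cube, and equals $1$ on the central cube.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
By the law of large numbers, $L(0)\le C$ with probability tending to one. Theorem~\ref{thm:collapse}(a) and Lemma~\ref{lem:diag} give $T\le CN/\bar\omega\le CN^{2s/d}$. Theorem~\ref{thm:collapse}(b) gives $\Tc<T$.

Now let the labels be binary. For $t\le\Tc$ we have $|\mu|\le1/2$ and $1/2\le\sigma\le3/2$. Therefore
\[
\frac{d}{dt}\langle\mu_t-\mu_0,\psi_r\rangle_H
=\frac1N\sum_i\psi_r(x_i)\frac{1-\mu_i}{\sigma_i^2}\ge c\,r^d .
\]
On the other hand, $|\langle\mu_t-\mu_0,\psi_r\rangle_H|\le\|\mu_t-\mu_0\|_\infty\|K^{-1}\psi_r\|_1$. The function $1/\kappa$ is a symbol of order $2s$. Hence the dyadic piece of $K^{-1}\psi_r$ at frequency $2^j$ has $L^1$ norm at most $C2^{2sj}r^d\min\{1,(2^jr)^{-2s-1}\}$. Summing over $j\ge0$ gives $\|K^{-1}\psi_r\|_1\le Cr^{d-2s}$. Thus $\Tc\le Cr^{-2s}$.
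\end{proof}

\subsection{kernel-balanced equation}\label{sec:KB}

For a time $t$ and a weight decay $\lambda$, define the prediction scale $h$ and the noise level $\varepsilon$ by
\begin{equation}\label{eq:h}
h^{-2s}=\max\{1,\min(t,1/\lambda)\},\qquad
\varepsilon=\sqrt{\frac{\log N}{Nh^d}}=\Bigl(\frac{h_N}{h}\Bigr)^{d/2}.
\end{equation}
The averaging weights are
\begin{equation}\label{eq:W}
W_t(x)=\sum_k\bigl(1-e^{-t\kappa(k)}\bigr)e^{2\pi ik\cdot x}.
\end{equation}

\begin{theorem}\label{thm:KB}
There are constants $a_0,\varepsilon_0>0$ such that, for large $N$, the following holds with probability at least $1-1/N$. For all $t$, $\lambda$ and $u_0$ with $a\le a_0$ and $\varepsilon\le\varepsilon_0$, we have $T>t$ and
\begin{equation}\label{eq:sup}
\sup_{\tau\le t}\|u_\tau-u^*\|_\infty\le C(a+\varepsilon)\le1/4 .
\end{equation}
If in addition $\lambda=0$, $u_0=u^*$ and $t\ge(\log N)/\kappa(0)$, then uniformly in $x$,
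\begin{align}
\mu_t(x)&=\frac{\sum_iW_t(x-x_i)\,y_i}{\sum_iW_t(x-x_i)}+O(\varepsilon^{1+\theta}),\label{eq:KBmu}\\
\sigma_t(x)^2&=\frac{\sum_iW_{2t}(x-x_i)\,y_i^2}{\sum_iW_{2t}(x-x_i)}+O(\varepsilon^{1+\theta}),\label{eq:KBsigma}
\end{align}
where $\theta=\gamma/(d+\gamma)$.
\end{theorem}

For $\lambda=0$ and large $N$, the condition $\varepsilon\le\varepsilon_0$ reads $t\le(\varepsilon_0^2N/\log N)^{2s/d}$. This proves the lower bound in Theorem~\ref{thm:main}.

\begin{proof}
Fix $t$ and $\lambda$, and hence $h$. Let $\chi$ be smooth and even, with $\chi=1$ on $|\xi|\le1$ and $\chi=0$ on $|\xi|\ge2$. Let $S_j$ be the Fourier multiplier $\chi(2^{-j}k)$, with convolution kernel $\Phi_j$. For functions $f$ and finite measures $F$, put
\[
\|f\|_X=\|f\|_\infty+h^\gamma[f]_\gamma,\qquad
\|F\|_Y=\sup_{j\ge0}\frac{\|S_jF\|_\infty}{(1+2^jh)^d},
\]
where $[f]_\gamma$ is the H\"older seminorm. The space $X$ is a Banach algebra, and $\|f\,dx\|_Y\le C\|f\|_\infty$. Also $K\in C^\gamma$, because $\gamma<2s-d$.

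\textit{Step 1: fluctuations of the data.} For $m=0,1,2$, let
\[
\zeta_m=\frac1N\sum_iy_i^m\delta_{x_i}-\mathbb E[y^m]\,dx .
\]
With probability at least $1-1/N$,
\begin{align}
\|S_j\zeta_m\|_\infty&\le C(2^jh_N)^{d/2}&&\text{whenever }2^jh_N\le1,\label{eq:good1}\\
|\zeta_m|(B)&\le Ch_N^d&&\text{for every ball $B$ of radius }h_N.\label{eq:good2}
\end{align}
To see \eqref{eq:good1}, note that the $n$th absolute moment of $\Phi_j(x-x_i)y_i^m$ is at most $n!\,C^n2^{jd(n-1)}$. Bernstein's inequality gives the bound at a fixed $x$, with failure probability $N^{-4}$. Since $S_j\zeta_m$ is a trigonometric polynomial of degree at most $2^{j+1}$, its supremum is at most twice its maximum on a grid of $C2^{jd}\le CN$ points. A union bound gives \eqref{eq:good1}. For \eqref{eq:good2}, apply the same inequality to the sum of $1+y_i^2$ over each cube of a partition with side $\asymp h_N$. This event does not depend on $t$, $\lambda$ or $u_0$, and the rest of the proof is deterministic.

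The rapid decay of $\Phi_j$ and \eqref{eq:good2} give
\begin{equation}\label{eq:tv}
\bigl\||\Phi_j|*|\zeta_m|\bigr\|_\infty\le C(1+2^jh_N)^d\qquad(j\ge0).
\end{equation}
We claim that
\begin{equation}\label{eq:noise}
\|\zeta_m\|_Y\le C\varepsilon,\qquad\|f\zeta_m\|_Y\le C\varepsilon^\theta\|f\|_X .
\end{equation}
The first bound follows from \eqref{eq:good1} when $2^jh_N\le1$, and from \eqref{eq:tv} otherwise.

For the second, choose $l\ge0$ with $2^lh\asymp\varepsilon^{-1/(d+\gamma)}$. Then $\|f-S_lf\|_\infty\le C\varepsilon^\theta\|f\|_X$. This part is controlled by \eqref{eq:tv}, since $h_N\le h$. The function $\Phi_j(x-\cdot)S_lf$ has frequencies at most $2^n$, where $n=\max(j,l)+2$. When it is integrated against $\zeta_m$, we may replace $\zeta_m$ by $S_n\zeta_m$. Hence
\[
\|S_j[(S_lf)\zeta_m]\|_\infty\le C\|f\|_\infty\,\varepsilon(1+2^nh)^d
\le C\|f\|_\infty\,\varepsilon(2^lh)^d(1+2^jh)^d .
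\]
Since $\varepsilon(2^lh)^d\asymp\varepsilon^\theta$, the claim is proved.

\textit{Step 2: the linear response.} Let $\varphi(b)$ be one of $1-e^{-b}$, $be^{-b}$ and $b^2e^{-b}$. We show that, for all $\tau>0$,
\begin{equation}\label{eq:mult}
\|\varphi(\tau K)F\|_X\le C(1+\tau h^{2s})\|F\|_Y .
\end{equation}
Let $j_0$ be the least integer $j\ge0$ with $2^{2sj}\ge\tau$. Write $\varphi(\tau K)=\sum_{j\ge j_0}M_j$, where $M_{j_0}=\varphi(\tau K)S_{j_0}$ and $M_j=\varphi(\tau K)(S_j-S_{j-1})$ for $j>j_0$. By \eqref{eq:symbol} and the chain rule, for $|\alpha|\ge1$ and $b=\tau\kappa(\xi)$,
\[
|\partial^\alpha\varphi(\tau\kappa(\xi))|
\le C_\alpha\langle\xi\rangle^{-|\alpha|}\sum_{n=1}^{|\alpha|}|b^n\varphi^{(n)}(b)|
\le C_\alpha\langle\xi\rangle^{-|\alpha|}\min\{b,\,b^{-|\alpha|/2s}\}.
\]
Also $|\varphi(b)|\le C\min(b,1)$. Use the bound $b$ for $j>j_0$ and for $j=j_0=0$, and the other bound for $j=j_0\ge1$. After the rescaling $\xi\mapsto2^j\xi$, the symbol of $M_j$ is then supported in $|\xi|\le2$, and its derivatives of each order are $O(2^{-2s(j-j_0)})$. Its convolution kernel has $L^1$ norm of the same order, on $\mathbb R^d$ and hence on the torus.

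Now $M_jF=M_jS_{j+1}F$, and this function has frequencies at most $2^{j+1}$. Therefore
\[
\|M_jF\|_X\le C\,2^{-2s(j-j_0)}(1+2^jh)^{d+\gamma}\|F\|_Y .
\]
Because $d+\gamma<2s$, the sum over $j$ is at most $C(1+2^{j_0}h)^{2s}\|F\|_Y$. This proves \eqref{eq:mult}.

Put $J=\mathrm{diag}(1,2)$ and
\[
G_\tau=Ke^{-\tau(JK+\lambda)},\qquad U_\tau=\int_0^\tau G_q\,dq .
\]
By \eqref{eq:h}, either $t\le h^{-2s}$ or $\lambda\ge h^{2s}$. In both cases, \eqref{eq:mult} gives for $0<\tau\le t$ the following bounds on operator norms from $Y$ to $X$:
\begin{equation}\label{eq:three}
\|U_\tau\|\le C,\qquad\|G_\tau\|\le C/\tau,\qquad\|\partial_\tau G_\tau\|\le C/\tau^2 .
\end{equation}
For the last two, use that $e^{-\lambda\tau}(1+\lambda\tau)(1+\tau h^{2s})$ is bounded. For the first, use
\[
JU_\tau=e^{-\lambda\tau}(1-e^{-\tau JK})+\lambda\int_0^\tau e^{-\lambda q}(1-e^{-qJK})\,dq .
\]

\textit{Step 3: integration in time.} Integrating $\|G_\tau\|$ directly would lose a logarithm. We avoid this with the standard argument for maximal regularity in weighted H\"older norms~\cite{Lunardi}. For a path on $[0,t']$, $t'\le t$, with values in $X$ or $Y$, put
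\[
\tn{F}=\sup_\tau\|F_\tau\|+\sup_{\tau'<\tau}\Bigl(\frac{\tau}{\tau-\tau'}\Bigr)^{1/2}\|F_\tau-F_{\tau'}\| .
\]
We claim that $I_\tau=\int_0^\tau G_{\tau-q}F_q\,dq$ satisfies
\begin{equation}\label{eq:maxreg}
\tn{I}_X\le C\tn{F}_Y .
\end{equation}
Normalize $\tn{F}_Y=1$. The identity
\[
I_\tau=U_\tau F_\tau+\int_0^\tau G_{\tau-q}(F_q-F_\tau)\,dq
\]
and \eqref{eq:three} give $\|I_\tau\|_X\le C$. This also bounds the increments with $\tau'\le\tau/2$. For $\tau/2<\tau'<\tau$, put $\Delta=\tau-\tau'$ and write
\begin{align*}
I_\tau-I_{\tau'}={}&\int_{\tau'}^\tau G_{\tau-q}(F_q-F_\tau)\,dq+U_\Delta(F_\tau-F_{\tau'})+(U_\tau-U_{\tau'})F_{\tau'}\\
&+\int_0^{\tau'}(G_{\tau-q}-G_{\tau'-q})(F_q-F_{\tau'})\,dq .
\end{align*}
The first two terms are $O(\sqrt{\Delta/\tau})$, and the third is $O(\log(\tau/\tau'))=O(\Delta/\tau)$. The last is at most
\[
C\int_0^\infty\frac{\Delta}{q(q+\Delta)}\sqrt{\frac q{\tau'}}\,dq=C\pi\sqrt{\Delta/\tau'} .
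\]
This proves \eqref{eq:maxreg}.

\textit{Step 4: the nonlinear equation.} Put $v=u-u^*$. For the Gaussian loss, the gradient \eqref{eq:g} is a quadratic polynomial in the label, $\bm g=\sum_{m=0}^2y^mA_m(v)$, with $A_m$ smooth on $|v|\le1/2$. Its mean over the label is
\[
\bar g(v)=\Bigl(\frac{\mu}{\sigma^2},\ \frac1\sigma-\frac{1+\mu^2}{\sigma^3}\Bigr)=Jv+O(|v|^2).
\]
Hence $N^{-1}\sum_i\bm g_i\delta_{x_i}=Jv\,dx-F^*-R(v)$, where
\begin{align*}
F^*&=(\zeta_1,\ \zeta_2-\zeta_0)=\frac1N\sum_i(y_i,\ y_i^2-1)\,\delta_{x_i},\\
R(v)&=-\bigl(\bar g(v)-Jv\bigr)dx-\sum_m\bigl(A_m(v)-A_m(0)\bigr)\zeta_m .
\end{align*}
We have $R(0)=0$. The mean value formula, the algebra property of $X$ and \eqref{eq:noise} give
\begin{equation}\label{eq:lip}
\|R(v)-R(v')\|_Y\le C(b+\varepsilon^\theta)\|v-v'\|_X
\end{equation}
whenever $\|v\|_X,\|v'\|_X\le b\le1/4$. By variation of constants, Eq.~\eqref{eq:kd} becomes
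\begin{equation}\label{eq:duhamel}
v_\tau=v_0+U_\tau(F^*-Jv_0\,dx)+\int_0^\tau G_{\tau-q}R(v_q)\,dq .
\end{equation}

Consider an interval $[0,t']$ with $t'\le t$ and $t'<T$ on which $\|v_\tau\|_X\le b$. The path is continuously differentiable in $X$, so $\tn{v}_X$ is finite. Equations \eqref{eq:noise}, \eqref{eq:maxreg} and \eqref{eq:lip} give
\[
\tn{v}_X\le C(a+\varepsilon)+C(b+\varepsilon^\theta)\tn{v}_X .
\]
Choose $b$, $\varepsilon_0$ and $a_0<b$ so that $C(b+\varepsilon_0^\theta)\le1/2$ and $2C(a_0+\varepsilon_0)<b$. Then $\tn{v}_X\le2C(a+\varepsilon)<b$. By continuity, $\|v_\tau\|_X$ never reaches $b$ before $\min(t,T)$. Since $\sigma$ stays above $3/4$, Theorem~\ref{thm:collapse}(b) gives $T>t$. This proves \eqref{eq:sup}.

Finally, let $\lambda=0$ and $v_0=0$. We may now use \eqref{eq:lip} with $b=O(\varepsilon)$, so the integral in \eqref{eq:duhamel} is $O(\varepsilon^{1+\theta})$. The operator $U_t$ is convolution with $\mathrm{diag}(W_t,W_{2t}/2)$. Thus
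\begin{align*}
\mu_t(x)&=\frac1N\sum_iW_t(x-x_i)\,y_i+O(\varepsilon^{1+\theta}),\\
\sigma_t(x)&=1+\frac1{2N}\sum_iW_{2t}(x-x_i)(y_i^2-1)+O(\varepsilon^{1+\theta}).
\end{align*}
Both averages are $O(\varepsilon)$ by \eqref{eq:noise} and \eqref{eq:mult}. In the same way, for $t\ge(\log N)/\kappa(0)$,
\[
\frac1N\sum_iW_t(x-x_i)=1-e^{-t\kappa(0)}+O(\varepsilon)=1+O(\varepsilon),
\]
and likewise for $W_{2t}$. Squaring $\sigma_t$ and dividing by these sums gives \eqref{eq:KBmu} and \eqref{eq:KBsigma}.
\end{proof}

If $|\xi|^{2s}\kappa(\xi)\to\kappa_\infty$, the Fourier transform of $W_t$ at frequency $\xi/h$ tends to $1-\exp(-\kappa_\infty|\xi|^{-2s})$ as $t\to\infty$. The weights therefore approach a single shape of width $h=t^{-1/2s}$. The limiting transform is flat at the origin, so this shape has negative lobes and is not an exponential. For the exponential kernel, the inverse prediction scale grows as $t^{1/(d+1)}$.

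\subsection{weight decay transition}

By \eqref{eq:h}, weight decay stops the prediction scale near $\lambda^{1/2s}$. The next theorem says how much is needed. Part (b) concerns the one-dimensional exponential kernel analyzed in Ref.~\cite{Nakazato}, placed on the circle.

\begin{theorem}\label{thm:wd}
With probability tending to one, the following statements hold.

(a) For every $\lambda\ge C(\log N/N)^{2s/d}$, we have $T=\infty$ and $\|u_t-u^*\|_\infty\le1/4$ at all times. For every $\lambda\le cN^{-2s/d}$, we have $T<\infty$.

(b) Let $d=1$, $K(x)=\sum_{n\in\mathbb Z}e^{-\beta|x+n|}$ and $u_0=u^*$, with binary labels. Then $T<\infty$ for every $\lambda\le c(\log N/N)^2$. The transition thus occurs at the exact order $(\log N/N)^2$.
\end{theorem}

\begin{proof}
(a) The first claim is Theorem~\ref{thm:KB}. The second follows from Theorem~\ref{thm:collapse}(a) and Lemma~\ref{lem:diag}.

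(b) Let $\lambda>0$ and suppose that $T=\infty$. We first find a stationary state. The energy $E$ is bounded below, since otherwise the argument after \eqref{eq:PLwd} would give $T<\infty$. Hence $\nabla E\to0$ along a sequence of times. Along it, $Z$ is bounded by the first inequality in \eqref{eq:PLwd} and $E\le E(0)$. Thus $|\nabla L|$ is bounded, and so is each $|\bm g_i|$. Since
\[
\sigma_i^2|\bm g_i|^2=z_i^2+(1-z_i^2)^2\ge3/4,
\]
the $\sigma_i$ stay away from zero. The difference $v=u-u^*$ is bounded and lies in a finite-dimensional space. A subsequence therefore converges to a stationary state with all $\sigma_i>0$.

Because $(\beta^2-\partial_x^2)K=2\beta\delta_0$, this state solves
\begin{equation}\label{eq:stat}
\frac{\lambda}{2\beta}\,(v''-\beta^2v)=\frac1N\sum_i\bm g_i\delta_{x_i}.
\end{equation}
Between inputs, $v''=\beta^2v$. A positive maximum of a component of $v$ is therefore attained at some $x_i$. The slope cannot jump upward there, so the same component of $\bm g_i$ is nonpositive. For $\mu$ this means $\mu_i\le y_i\le1$, and by symmetry $|\mu|\le1$ everywhere. For $\sigma$ it means $\sigma_i\le|y_i-\mu_i|\le2$. A negative minimum of $\sigma-1$ is also attained at an input. Hence $0<\sigma\le2$ everywhere.

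Put $f=(\mu-1,\sigma)$, so that $|f|^2\le8$. In a pure cube $f(x_i)=\bm p_i$. Pair \eqref{eq:stat} with $\psi_r^2f$ and use \eqref{eq:euler}:
\[
\frac1N\sum_i\psi_r(x_i)^2
=-\frac{\lambda}{2\beta}\int\bigl[v'\cdot(\psi_r^2f)'+\beta^2\psi_r^2\,v\cdot f\bigr]dx .
\]
Since $v=f-(-1,1)$, we have $v\cdot f\ge-1/2$ and
\[
v'\cdot(\psi_r^2f)'=|(\psi_rf)'|^2-(\psi_r')^2|f|^2\ge-8(\psi_r')^2 .
\]
The right-hand side of the paired equation is thus at most $C\lambda/r$. Its left-hand side is at least $r/4$ by Lemma~\ref{lem:pure}. So $T=\infty$ forces $\lambda\ge cr^2$, with $r\asymp\log N/N$. Decreasing $c$ proves the claim.
\end{proof}

\section{discussion}\label{sec:discussion}

The results give a quantitative form to the picture of Ref.~\cite{Nakazato}. At time $t$, the network averages over a window that contains about $Nt^{-d/2s}$ points. While this number is a large multiple of $\log N$, every window is a fair sample and the kernel-balanced equation holds. In this range, starting from $u^*$, the mean squared residual and the mean predicted variance are both $1+O(\varepsilon)$. Their difference is the quantity that Ref.~\cite{Nakazato} uses to detect the instability.

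When the number falls to a small multiple of $\log N$, some window contains only equal bits, and uniform accuracy is lost. By the time it falls to a sufficiently small constant, the flow has collapsed. For the exponential kernel and the summed loss, the boundary between stable and unstable training is therefore at time $N^{1/d+o(1)}$.

Student's $t$ likelihood has been proposed as a remedy~\cite{Detlefsen,Takahashi}, and Ref.~\cite{Nakazato} suggests that it overcomes the instability. It may well help at finite times. With fixed degrees of freedom, however, it does not remove the collapse in the kernel regime. The identity \eqref{eq:euler} holds for every scale family, and the upper bound $CN^{2s/d}$ uses only \eqref{eq:rho} and a bounded initial loss. Weight decay does remove the collapse. Theorem~\ref{thm:wd} proves, in this model, a transition of the kind observed in Refs.~\cite{WT1,WT2}, and gives its dependence on $N$. The stable state is only locally stable, because $E$ remains unbounded below for every $\lambda$.

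The results have limits. Theorem~\ref{thm:collapse}(a) applies to finite networks, but only under a lower bound on their tangent kernel. Theorems \ref{thm:main}--\ref{thm:wd} assume a constant kernel, uniform inputs on a torus, a constant noise level and a start near the correct output. Throughout, $\sigma$ is the direct output of the network, as in the kernel equations of Ref.~\cite{Nakazato}. Other parametrizations, such as $\log\sigma$, have different dynamics near zero.

Finally, the two bounds on $T$ in \eqref{eq:main} differ by the factor $(\log N)^{2s/d}$. The exact orders found for $\Tc$ and for the one-dimensional weight decay transition suggest that the lower bound is the true order for binary labels. We have not proved this. A proof would have to follow a pure cube up to its collapse while other rare regions also evolve nonlinearly.

\end{document}
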